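\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

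\begin{document}
\title[Continued fractions of rational points on fractals]{Random walks on Hecke trees and continued fractions of rational points on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost all rational points of Cantor's middle thirds set, ordered by the length of their ternary expansion, have continued fractions obeying the Gauss--Kuzmin law. The same holds for every missing digit set. For fractions $A/b^L$ whose numerators have independent nondegenerate digits, we also obtain Heilbronn's asymptotic for the length of Euclid's algorithm. Earlier results for a fixed denominator $q$ require $q^{1-o(1)}$ numerators, whereas our sets can have size $q^\delta$ with $\delta$ arbitrarily small. The proofs rest on an equidistribution theorem for random sublattices, which involves no time average and holds in the optimal range of starting points.
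\end{abstract}
\maketitle

\section{Overview}\label{sec: overview}
We prove an equidistribution theorem for a random walk on the space of planar lattices, and use it to determine the continued fraction statistics of rational points on Cantor sets. This section presents three special cases. The general statements are Theorems \ref{thm: main} and \ref{thm: prefix}.

Fix a base $b\geq2$ and a set $D\subseteq\{0,\ldots,b-1\}$ of at least two digits. Let $\CC\subseteq[0,1]$ be the set of numbers having a base $b$ expansion with all digits in $D$. Let $\NN_L$ be the set of integers $0\leq A<b^L$ whose $L$ digits all lie in $D$. The middle thirds set corresponds to $b=3$, $D=\{0,2\}$.

\begin{thm}\label{thm: horocycle}
If $t_L\to\infty$ and $2L\log b-t_L\to\infty$, then the sets
\[
\{A/b^L+ie^{-t_L}: A\in\NN_L\}
\]
become equidistributed in $\SL_2(\Z)\backslash\mathbb H$ as $L\to\infty$.
\end{thm}

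Neither condition on $t_L$ can be dropped. When $L\log b-t_L\to\infty$, the fractions $A/b^L$ can be replaced by nearby random points of $\CC$, and the conclusion follows from work of B\'enard, He and Zhang \cite{BHZ} or of Khalil, L\"uthi and Weiss \cite{KLW}. The new range is the second half, $t_L\geq L\log b$, where this replacement is no longer possible.

Theorem \ref{thm: horocycle} covers the whole life of the geodesic ending at $A/b^L$, and so it gives access to the whole continued fraction. For a rational $x$, let $\len(x)$ be the length of its continued fraction, and let $N_w(x)$ be the number of occurrences in it of a word $w$ of positive integers. Let $\mu_{\mathrm G}(w)$ be the Gauss--Kuzmin frequency of $w$.

\begin{thm}\label{thm: cantor}
Let $\RR_n$ be the set of rational points of $\CC$ having an expansion $0.uvvv\ldots$, where $u,v$ are words over $D$ with $|u|+|v|\leq n$. Then for every word $w$ and every $\vre>0$,
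\[
\frac1{|\RR_n|}\,\#\left\{x\in\RR_n:\left|\frac{N_w(x)}{\len(x)}-\mu_{\mathrm G}(w)\right|>\vre\right\}\xrightarrow[n\to\infty]{}0 .
\]
\end{thm}

\begin{thm}\label{thm: heilbronn}
Let $q=b^L$, and choose $A$ uniformly from $\NN_L$. Then for every word $w$, as $L\to\infty$,
\[
\frac{\len(A/q)}{\log q}\to\frac{12\log2}{\pi^2}
\quad\text{and}\quad
\frac{N_w(A/q)}{\len(A/q)}\to\mu_{\mathrm G}(w)
\quad\text{in probability.}
\]
\end{thm}

Typical irrational points of $\CC$ are well understood. Einsiedler, Fishman and Shapira \cite{EFS} showed that their continued fractions contain every word, and Simmons and Weiss \cite{SW} showed that the frequencies are those of Gauss and Kuzmin. To our knowledge, the corresponding question for the rational points was open.

For a fixed denominator $q$, the conclusions of Theorem \ref{thm: heilbronn} were proved by David and Shapira \cite{DS} when $A$ ranges over all reduced residues. David, Kim, Mor and Shapira \cite{DKMS} extended them to every set of $q^{1-o(1)}$ reduced residues, and showed that for general sets the exponent $1$ cannot be lowered. In Theorem \ref{thm: heilbronn} the exponent is $\log|D|/\log b$, which can be arbitrarily small.

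Our results have two limitations. We obtain no rate of convergence. Also, the method needs a long preperiod $u$, so it says nothing about purely periodic points taken by themselves. These form a vanishing proportion of $\RR_n$. For the ordering by reduced denominator we prove only a conditional statement, Corollary \ref{cor: height}.

Part \ref{part1} contains the dynamics. Its only substantial outside input is the equidistribution of Hecke points. Part \ref{part2} contains the applications, and uses nothing from Part \ref{part1} except Theorem \ref{thm: main} and the elementary facts stated next to it.

\tableofcontents

\part{Random walks on Hecke trees}\label{part1}

\section{Main results -- Random sublattices}\label{sec: main1}
Fix $b\geq2$ and $\kappa\in(0,1)$. By \emph{$\kappa$-random digits} we mean independent random variables $\xi_1,\xi_2,\ldots$ with values in $\{0,\ldots,b-1\}$, such that $\PP(\xi_i=d)\leq1-\kappa$ for all $i$ and $d$. They need not be identically distributed. We write
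\[
s_j=\sum_{i=1}^j\xi_ib^{-i},
\]
and we call $A=b^Ls_L$ a \emph{$\kappa$-random integer with $L$ digits}.

Let $X=\PGL_2(\R)/\PGL_2(\Z)\cong\SL_2(\R)/\SL_2(\Z)$ be the space of lattices in $\R^2$ up to homothety, and let $m_X$ be its invariant probability measure. With $\|\cdot\|$ the supremum norm, put
\[
\hgt(\Lambda)=\max_{v\in\Lambda\smallsetminus\{0\}}\frac{\covol(\Lambda)}{\|v\|^2}.
\]
This is a proper continuous function on $X$, and $\hgt\geq1$ by Minkowski's theorem. We will repeatedly use that
\begin{equation}\label{eq: two vectors}
\covol(\Lambda)\leq2\|v\|\,\|v'\|\quad\text{for linearly independent }v,v'\in\Lambda .
\end{equation}
In particular, up to sign, at most one primitive vector has $\covol(\Lambda)/\|v\|^2>2$.

For integers $m\geq1$ and $A$, let
\[
\Z^2[m,A]=\{(v_1,v_2)\in\Z^2: v_1+Av_2\equiv0 \bmod m\},
\]
a sublattice of index $m$. If the digits of $A$ are revealed starting from the least significant one, the lattices $g\Z^2[b^k,A]$, $k=0,\ldots,L$, perform a random walk starting at $g\Z^2$. For prime $b$ it is a non-backtracking walk on the Hecke tree.

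\begin{thm}\label{thm: main}
Let $\varphi:X\to\R$ be a bounded Borel function which is continuous $m_X$-almost everywhere, and let $\vre>0$. There is $R=R(\varphi,\vre,b,\kappa)$ such that
\[
\left|\E\,\varphi\big(g\Z^2[b^L,A]\big)-\int\varphi\,dm_X\right|<\vre
\]
whenever $A$ is a $\kappa$-random integer with $L$ digits, $g\in\GL_2(\R)$, and $b^L\geq R\hgt(g\Z^2)$.
\end{thm}

\begin{remark}\label{rem: sharp}
The range of $g$ is optimal. If $v$ is a shortest vector of $g\Z^2$, then $b^Lv\in g\Z^2[b^L,A]$ for every $A$. Hence
\begin{equation}\label{eq: far}
\hgt\big(g\Z^2[b^L,A]\big)\geq b^{-L}\hgt(g\Z^2).
\end{equation}
Moreover, if $b^L/\hgt(g\Z^2)$ stays bounded, then all of these lattices, scaled to covolume one, contain a nonzero vector of bounded length on the line $\R v$. This rules out equidistribution.
\end{remark}

We prove Theorem \ref{thm: main} on a compact extension of $X$. Let $\Q_b=\prod_{p\mid b}\Q_p$ and $\Z_b=\prod_{p\mid b}\Z_p$. Normalize the $p$-adic absolute values by $|b|_p=1/b$, and put $|s|=\max_p|s|_p$ for $s\in\Q_b$. Let
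\[
G=\PGL_2(\R)\times\PGL_2(\Q_b),\qquad \Gamma=\PGL_2(\Z[1/b]),\qquad Y=G/\Gamma,
\]
with $\Gamma$ embedded diagonally, and let $K=\PGL_2(\Z_b)$. The map
\[
\pi:Y\to X,\qquad \pi\big((g_\infty,g_b)\Gamma\big)=g_\infty\{v\in\Z[1/b]^2:g_bv\in\Z_b^2\},
\]
is continuous and proper, and its fibers are the $K$-orbits. For $s\in\Q_b$, and for $m$ dividing a power of $b$, define elements of the factor $\PGL_2(\Q_b)$ by
\[
u(s)=\begin{bmatrix}1&s\\0&1\end{bmatrix},\qquad d_m=\begin{bmatrix}m&0\\0&1\end{bmatrix}.
\]
They satisfy $d_mu(s)=u(ms)d_m$.

\begin{thm}\label{thm: rigidity}
Let $\xi_1,\xi_2,\ldots$ be an infinite sequence of $\kappa$-random digits, and let $y$ be a random point of $Y$ on the same probability space. Put $y_j=u(-s_j)y$, and let $\FF_j$ be the $\sigma$-algebra generated by $y_j,\xi_{j+1},\xi_{j+2},\ldots$. Assume:
\begin{itemize}
\item[(I)] For every $j$, the vector $(\xi_1,\ldots,\xi_j)$ is independent of $\FF_j$.
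\item[(II)] The laws of the points $d_my$, where $m$ runs over the divisors of the powers of $b$, form a tight family.
\end{itemize}
Then the law of $\pi(y)$ is $m_X$.
\end{thm}

The closest earlier result is that of Khalil, L\"uthi and Weiss \cite{KLW}. They classify the stationary measures of a random walk on $Y$, introduced in \cite{KL}, whose $b$-adic component is essentially the walk above. They too find that divergence under a $b$-adic diagonal element is the only obstruction to being Haar measure. For identically distributed digits, averaging over $L$ would lead to stationary measures of that kind. Here $L$ is a single time and the laws of the digits may vary, so there is no stationary measure to classify.

We argue instead with the shearing of nearby unipotent orbits, an idea due to Ratner \cite{Ratner}. Its use along a singular measure, together with a maximal inequality, comes from Lindenstrauss \cite{Lindenstrauss}. Resampling the last steps of a walk under a reverse martingale comes from Benoist and Quint \cite{BQ}.

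\section{Congruences and nondivergence}
In this section all constants depend only on $b$ and $\kappa$, and $A$ is a $\kappa$-random integer with $L$ digits. The main statement is the following, which will give assumption (II). Its proof is a rank one argument of the kind used in the theory of quantitative nondivergence; compare \cite{KM}.

\begin{prop}\label{prop: tight}
There are $C,\theta>0$ such that if $m$ divides $b^L$ and $m\geq\hgt(g\Z^2)$, then
\[
\PP\big(\hgt(g\Z^2[m,A])>H\big)\leq CH^{-\theta}\qquad\text{for all }H\geq1 .
\]
\end{prop}

We first show that $A$ is not concentrated $p$-adically.

\begin{lem}\label{lem: congruence}
There are $C_1,\theta_1>0$ such that for every prime power $p^r$ dividing $b^L$ and every residue $A_0$, we have $\PP(A\equiv A_0\bmod p^r)\leq C_1p^{-\theta_1r}$.
\end{lem}

\begin{proof}
Let $p^e$ be the exact power of $p$ dividing $b$, and let $J=\lfloor r/(eb)\rfloor$. Condition on all digits of $A$ except the coefficients of $b^{ib}$, $0\leq i<J$. Take two different choices of these $J$ digits, and let $i$ be the least index where they differ. A nonzero difference of digits has $p$-adic valuation less than $b$. So the difference of the two values of $A$ has valuation less than $(i+1)be\leq r$. Thus at most one choice satisfies the congruence, and it has probability at most $(1-\kappa)^J$.
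\end{proof}

\begin{lem}\label{lem: quadratic}
There are $c\in(0,1)$ and $k_0$ such that if $L\geq k_0$, $A_0\in\Z$ and $\alpha,\gamma\in\Q_b$, then with probability at least $1/2$,
\[
\big|\alpha(A-A_0)+\gamma(A-A_0)^2\big|\geq c\max(|\alpha|,|\gamma|).
\]
\end{lem}

\begin{proof}
We may assume $M=\max(|\alpha|,|\gamma|)>0$. Choose $p$ with $\max(|\alpha|_p,|\gamma|_p)=M$. If $|\gamma|_p=M$, the polynomial has $p$-adic absolute value $M|A-A_0|_p|A-A_1|_p$, where $A_1=A_0-\alpha/\gamma\in\Z_p$. Otherwise it has absolute value $M|A-A_0|_p$. For $k_0$ large, Lemma \ref{lem: congruence} shows that each of the events $|A-A_i|_p\leq b^{-k_0}$ has probability at most $1/4$. Take $c=b^{-2k_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: tight}]
We may assume $H\geq2b$. For $0\leq k\leq L$ put
\[
m_k=\gcd(m,b^k),\qquad n_k=m/m_k,\qquad \Lambda_k=g\Z^2[m_k,A].
\]
These lattices are nested, and $\Lambda_k$ is determined by $A\bmod b^k$. For a line $\ell$ spanned by a vector of $\Lambda_0$, let $h_k(\ell)=\covol(\Lambda_k)/\|v\|^2$, where $v$ generates $\Lambda_k\cap\ell$. Then $h_{k+1}(\ell)\leq b\,h_k(\ell)$. By \eqref{eq: two vectors}, at most one line has $h_k(\ell)>2$. When it exists we call it $\ell_k$.

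Suppose $\ell_k$ exists, and write a generator of $\Lambda_k\cap\ell_k$ as $v=g(v_1,v_2)$. Put
\[
v_0=(v_1+Av_2)/m_k,\qquad \Delta_k=\gcd(v_0,n_k).
\]
Since $v$ is primitive in $\Lambda_k$, we have $\gcd(v_0,v_2)=1$. The least positive multiple of $v$ lying in $\Lambda_L$ is $(n_k/\Delta_k)v$, so
\begin{equation}\label{eq: final height}
h_L(\ell_k)=h_k(\ell_k)\,\Delta_k^2/n_k .
\end{equation}

We claim that for some $C_2,\theta>0$ and all $Z\geq1$,
\begin{equation}\label{eq: gcd}
\PP(\ell_k\text{ exists and }\Delta_k^2>Z)\leq C_2Z^{-\theta}.
\end{equation}
Condition on $A\bmod b^k$. This fixes $v_1,v_2$, and $A'=\lfloor A/b^k\rfloor$ remains a $\kappa$-random integer with $L-k$ digits. Up to an additive constant, $v_0$ equals $(b^k/m_k)v_2A'$. Let $p^r$ be a prime power dividing $n_k$, with $r\geq1$. Then $p\nmid b^k/m_k$ and $p^r\mid b^{L-k}$. If $p\mid v_2$, then $p\nmid v_0$. Otherwise the condition $p^r\mid v_0$ prescribes $A'$ modulo $p^r$, and so has probability at most $C_1p^{-\theta_1r}$. If $\Delta_k^2>Z$, then $\Delta_k$ is divisible by a prime power exceeding $Z^{1/(2b)}$. Summing over these prime powers gives \eqref{eq: gcd}.

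Now suppose $\hgt(\Lambda_L)>H$, and let $\ell=\ell_L$. If $h_k(\ell)\leq2b$ for some $k$, take the largest such $k$. Then $k<L$ and $h_{k+1}(\ell)>2b$, so $m_k<m_{k+1}$ and $\ell=\ell_k$. By \eqref{eq: final height}, $\Delta_k^2>Hn_k/(2b)$. If there is no such $k$, then $\ell=\ell_0$ and $h_0(\ell)\leq m=n_0$, so $\Delta_0^2>H$. Therefore
\[
\PP(\hgt(\Lambda_L)>H)\leq C_2H^{-\theta}+C_2\sum_{k:\,m_k<m_{k+1}}\Big(\frac{Hn_k}{2b}\Big)^{-\theta}.
\]
The integers $n_k$ in this sum are distinct and form a divisibility chain. The sum is thus dominated by a geometric series, and is $O(H^{-\theta})$.
\end{proof}

\section{Producing unipotent invariance}
Throughout this section we assume (I) and (II). Let $\nu_j$ be the law of $u(s_j)$. By (I), the conditional law of $y$ given $\FF_j$ is
\[
\Phi_j=\nu_j*\delta_{y_j}.
\]
The $\sigma$-algebras $\FF_j$ decrease. By the reverse martingale theorem, almost surely $\Phi_j$ converges weakly to the conditional law $\Phi$ of $y$ given $\bigcap_j\FF_j$.

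\begin{prop}\label{prop: invariance}
Almost surely, the group $\{s\in\Q_b:u(s)\Phi=\Phi\}$ is unbounded.
\end{prop}

The proof needs pairs of nearby points which the group $u(\Q_b)$ pulls apart, and the next lemma will supply them. Let $K_n$ be the subgroup of $K$ whose lower left entry is divisible by $b^n$.

\begin{lem}\label{lem: no atoms}
For every compact set $V\subseteq\PGL_2(\R)$,
\[
\sup_{j\geq0,\ z\in Y}\PP\big(d_{b^j}y\in(V\times K_n)z\big)\xrightarrow[n\to\infty]{}0 .
\]
\end{lem}

\begin{proof}
Put $\bar y=d_{b^{j+n}}y_{j+n}$ and $A=\sum_{i=1}^n\xi_{j+i}b^{n-i}$. These are independent by (I). We have
\[
d_{b^j}y=u(b^js_j)\,d_{b^n}^{-1}u(A)\bar y\qquad\text{and}\qquad u(b^js_j)\in K_n .
\]
So the event in question is $d_{b^n}^{-1}u(A)\bar y\in(V\times K_n)z$.

Fix $\bar y$, and let $A_0$ be one value of $A$ for which this holds. For any such value $A$ we have $u(A)\bar y=(v,k)u(A_0)\bar y$, with $v\in VV^{-1}$ and $k\in d_{b^n}K_nd_{b^n}^{-1}$. The latter group consists of the elements of $K$ whose upper right entry is divisible by $b^n$. The element
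\[
\big(v,\,u(-A)\,k\,u(A_0)\big)\in VV^{-1}\times K
\]
fixes $\bar y$. Different values $A,A'$ give different elements, since otherwise $u(A-A')\in d_{b^n}K_nd_{b^n}^{-1}$, that is, $b^n\mid A-A'$. As $\Gamma$ is discrete, the number of such $A$ is at most a constant $C(\Omega,V)$ when $\bar y$ lies in a compact set $\Omega$. The probability is therefore at most
\[
\PP(\bar y\notin\Omega)+C(\Omega,V)(1-\kappa)^n .
\]
Since $\bar y\in Kd_{b^{j+n}}y$, assumption (II) lets us choose $\Omega$ making the first term as small as we like, for all $j$ and $n$.
\end{proof}

Equip $G$ with a right invariant metric, $Y$ with the quotient metric, and the space of probability measures on $Y$ with the Prokhorov metric. We write $\dist$ for all three. Moving each point of $Y$ by at most $\vre$ moves a measure by at most $\vre$.

\begin{proof}[Proof of Proposition \ref{prop: invariance}]
Suppose not. Then there is $T\geq1$ such that, with positive probability, $\Phi$ is fixed by no $u(s)$ with $|s|\geq T$. Let $c,k_0$ be as in Lemma \ref{lem: quadratic}, and put
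\[
T'=b^2T/c,\qquad S=\{s\in\Q_b:T\leq|s|\leq T'\}.
\]
Choose a measure $\Psi$ in the support of the law of $\Phi$ which is fixed by no $u(s)$, $s\in S$. Since $S$ is compact, there are $\vre>0$ and an open neighborhood $\OO$ of $\Psi$ such that
\begin{equation}\label{eq: separated}
\dist(u(s)\Psi_1,\Psi_2)>\vre\qquad\text{for all }\Psi_1,\Psi_2\in\OO,\ s\in S .
\end{equation}
We will contradict this.

\medskip
\emph{Step 1: a maximal inequality.} Let $\eta_0=\PP(\Phi\in\OO)>0$. Fix $l$ so large that the event $\mathcal B=\{\Phi\in\OO,\ \Phi_l\notin\OO\}$ has probability at most $\eta_0/20$. By Doob's inequality, the probability that $\sup_k\PP(\mathcal B\mid\FF_k)>1/10$ is at most $\eta_0/2$. The event $\{\Phi\in\OO\}$ belongs to every $\FF_k$. Hence the event
\[
\mathcal G=\big\{\PP(\Phi_l\in\OO\mid\FF_k)\geq9/10\text{ for all }k\geq l\big\}
\]
has positive probability. By (I), for $k\geq l$ we have $\PP(\Phi_l\in\OO\mid\FF_k)=f_k(y_k)$, where
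\[
f_k(z)=\PP\big(\nu_l*\delta_{u(s_k-s_l)z}\in\OO\big).
\]

\medskip
\emph{Step 2: two nearby points with the same digits.} Let $\delta\in(0,1)$ be small in terms of $l$, $k_0$, $T'$ and $\vre$. Let $V$ be a compact symmetric neighborhood of the identity in $\PGL_2(\R)$, contained in the ball of radius $\delta$. Let $W$ be the neighborhood of the identity in $G$ consisting of all $h=(h_\infty,h_b)$ with
\[
h_\infty\in V,\qquad h_b=\begin{bmatrix}1+\alpha&\beta\\ \gamma&1\end{bmatrix},\qquad|\alpha|,|\beta|,|\gamma|\leq\delta .
\]
Cover $Y$ by countably many open sets, in each of which any two points differ by an element of $W$. One of them, say $B$, satisfies $\eta=\PP(\mathcal G\cap\{y\in B\})>0$. Choose $n$ so that the supremum in Lemma \ref{lem: no atoms} is less than $\eta^2$. Then choose $j>l$ with $b^{j-n}\geq T/c$.

Let $y_j'$ be a copy of $y_j$, independent of everything else. Put $y'=u(s_j)y_j'$, and $y_k'=u(-s_k)y'$ for $k\leq j$. The event
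\[
\mathcal E=\{y\in B,\ f_k(y_k)\geq9/10\text{ for }l\leq k\leq j\}
\]
is determined by $\xi_1,\ldots,\xi_j$ and $y_j$, and has probability at least $\eta$. Define $\mathcal E'$ in the same way using $y'$. Given $\xi_1,\ldots,\xi_j$, these two events are independent and equally likely. By the Cauchy--Schwarz inequality, $\PP(\mathcal E\cap\mathcal E')\geq\eta^2$. On $\mathcal E\cap\mathcal E'$ we have $y'=hy$ for some $h\in W$.

If the entry $\gamma$ of $h$ satisfies $|\gamma|\leq b^{-j-n}$, then
\[
d_{b^j}h_bd_{b^j}^{-1}=\begin{bmatrix}1+\alpha&b^j\beta\\ b^{-j}\gamma&1\end{bmatrix}\in K_n .
\]
Since also $u(b^js_j)\in K_n$, this gives $d_{b^j}y\in(V\times K_n)\,d_{b^j}y_j'$. As $y_j'$ is independent of $y$, this has probability less than $\eta^2$. So there is an outcome in $\mathcal E\cap\mathcal E'$ with $|\gamma|>b^{-j-n}$. We fix such an outcome, and regard $y$, $y'$, $h$ and $\xi_1,\ldots,\xi_j$ as constants from now on.

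\medskip
\emph{Step 3: resampling.} Put $M_k=\max(|\alpha|b^k,|\gamma|b^{2k})$. Then $M_j\geq T/c$, while $M_{l+k_0}<1$ if $\delta$ is small. The least $k$ with $M_k\geq T/c$ therefore satisfies
\[
l+k_0<k\leq j,\qquad T/c\leq M_k\leq T'.
\]
Draw new independent digits $\tilde\xi_{l+1},\ldots,\tilde\xi_k$ with the laws of the original ones, and put
\[
\sigma=\sum_{i=l+1}^k\tilde\xi_ib^{-i}-s_k,\qquad z=u(\sigma)y,\qquad z'=u(\sigma)y',\qquad s=-\alpha\sigma-\gamma\sigma^2 .
\]
Because $f_k(y_k)$ and $f_k(y_k')$ are at least $9/10$, with probability at least $8/10$ we have
\begin{equation}\label{eq: both}
\nu_l*\delta_z\in\OO\qquad\text{and}\qquad\nu_l*\delta_{z'}\in\OO .
\end{equation}
We always have $|\sigma|\leq b^k$, and so $|s|\leq T'$. The integer $b^k\sigma$ is a $\kappa$-random integer with $k-l$ digits, minus a constant. Lemma \ref{lem: quadratic}, applied with the coefficients $\alpha b^{-k}$ and $\gamma b^{-2k}$, shows that $|s|\geq cM_k\geq T$ with probability at least $1/2$. We may thus fix $\sigma$ so that \eqref{eq: both} holds and $s\in S$.

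\medskip
\emph{Step 4: the shear.} Let $|\zeta|\leq b^l$ and $\tau=\sigma+\zeta$. The element $u(\tau)hu(-\tau)$ maps $u(\zeta)z$ to $u(\zeta)z'$. Its real component is $h_\infty$, and its $b$-adic component is
\[
\begin{bmatrix}1+\alpha+\gamma\tau&s+\beta-\alpha\zeta-\gamma\zeta(2\sigma+\zeta)\\ \gamma&1-\gamma\tau\end{bmatrix}.
\]
We have $|\gamma|b^k\leq(|\gamma|M_k)^{1/2}\leq(\delta T')^{1/2}$. So every entry of this matrix is within $b^l(\delta T')^{1/2}$ of the corresponding entry of $u(s)$. Since $S$ is compact, for small $\delta$ it follows that $u(\zeta)z'$ is within $\vre$ of $u(s)u(\zeta)z$, for all such $\zeta$. Averaging over $u(\zeta)$ with respect to $\nu_l$ gives
\[
\dist\big(u(s)(\nu_l*\delta_z),\ \nu_l*\delta_{z'}\big)\leq\vre .
\]
Together with \eqref{eq: both}, this contradicts \eqref{eq: separated}.
\end{proof}

\section{From invariance to equidistribution}
Fix a prime $p\mid b$, and a function $\varphi\in C_c(X)+\R$ with $\int\varphi\,dm_X=0$. Let $S_k(\Lambda)$ be the sum of $\varphi$ over the sublattices of $\Lambda$ with cyclic quotient of order $p^k$. For $k\geq1$ there are $p^k+p^{k-1}$ of these. The equidistribution of Hecke points \cite{COU} states that
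\begin{equation}\label{eq: hecke}
p^{-k}S_k(\Lambda)\xrightarrow[k\to\infty]{}0\qquad\text{for every }\Lambda\in X .
\end{equation}
Passing to sublattices commutes with the action of $\SL_2(\R)$, so the functions $p^{-k}S_k$ are equicontinuous. The convergence is therefore uniform on compact sets. We regard $\Q_p$ as a subgroup of $\Q_b$.

\begin{lem}\label{lem: hecke}
As $k\to\infty$, the functions
\[
\varphi_k(z)=\int_{\Z_p}\varphi\circ\pi\big(d_{p^k}^{-1}u(t)z\big)\,dt
\]
tend to $0$ uniformly on compact subsets of $Y$.
\end{lem}

\begin{proof}
For $\Lambda'\subseteq\Lambda$ of index $p$, let $S_k(\Lambda,\Lambda')$ be the part of the sum $S_k(\Lambda)$ coming from sublattices not contained in $\Lambda'$. For $k\geq1$, the omitted sublattices are exactly the sublattices of $\Lambda'$ with cyclic quotient of order $p^{k-1}$ which are not contained in $p\Lambda$. Thus
\[
S_k(\Lambda,\Lambda')=S_k(\Lambda)-S_{k-1}(\Lambda',p\Lambda).
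\]
Iterating, and using that $\varphi$ is invariant under homothety, we get
\[
|S_k(\Lambda,\Lambda')|\leq\sum_{i=0}^k\big(|S_i(\Lambda)|+|S_i(\Lambda')|\big).
\]
By \eqref{eq: hecke} this is $o(p^k)$, uniformly for $\Lambda$ in a compact set.

Let $z=(g_\infty,g_b)\Gamma$ and $\Lambda=\pi(z)$. For $g_\infty v\in\Lambda$, let $(x_1,x_2)\in\Z_p^2$ be the $p$-component of $g_bv$. Then $\pi(d_{p^k}^{-1}u(t)z)$ is the sublattice defined by $x_1+tx_2\equiv0\bmod p^k$. Hence $\varphi_k(z)=p^{-k}S_k(\Lambda,\Lambda')$, where $\Lambda'$ is defined by $x_2\equiv0\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigidity}]
A closed subgroup of $\Q_b$ is a $\Z_b$-module, and so is a product of closed subgroups of the fields $\Q_p$. If it is unbounded, it contains one of these fields. Let $\mathcal E_p$ be the event that $\Phi$ is invariant under $u(\Q_p)$. By Proposition \ref{prop: invariance}, almost surely one of the events $\mathcal E_p$, $p\mid b$, occurs.

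We have $u(p^{-k}t)=d_{p^k}^{-1}u(t)d_{p^k}$. So on $\mathcal E_p$, for every $k$,
\[
\int\varphi\circ\pi\,d\Phi=\int\varphi_k(d_{p^k}z)\,d\Phi(z).
\]
The average of $\Phi$ is the law of $y$, and therefore
\[
\E\left[\mathbf 1_{\mathcal E_p}\Big|\int\varphi\circ\pi\,d\Phi\Big|\right]\leq\E\,|\varphi_k(d_{p^k}y)| .
\]
The functions $\varphi_k$ are uniformly bounded, so the right side tends to $0$ by (II) and Lemma \ref{lem: hecke}. Thus $\int\varphi\circ\pi\,d\Phi=0$ almost surely, and $\E\,\varphi(\pi(y))=0$. This holds for every $\varphi$ as above, so $\pi(y)$ has law $m_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Consider any sequence of data $(g,L,A)$ along which $b^L/\hgt(g\Z^2)\to\infty$. Then $L\to\infty$. By the portmanteau theorem, it suffices to find a subsequence along which the law of $g\Z^2[b^L,A]$ converges weakly to $m_X$.

Extend the digits $\xi_1,\ldots,\xi_L$ of $A$ by zeros, and put
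\[
y=d_{b^L}^{-1}u(A)\,(g,1)\Gamma=u(s_L)\,d_{b^L}^{-1}\,(g,1)\Gamma .
\]
For $m\mid b^L$ we have $\pi(d_my)=g\Z^2[b^L/m,A]$. For each fixed $m$, Proposition \ref{prop: tight} applies far enough along the sequence, and gives
\begin{equation}\label{eq: tail}
\PP\big(\hgt(\pi(d_my))>H\big)\leq CH^{-\theta}.
\end{equation}
In particular, along a subsequence the joint law of $(y,\xi_1,\xi_2,\ldots)$ converges weakly to a probability measure. In the limit the digits are $\kappa$-random and \eqref{eq: tail} holds for every $m$, which gives (II). For $L\geq j$, the point $u(-s_j)y$ depends only on $\xi_{j+1},\ldots,\xi_L$. Independence is preserved by weak limits, so the limit also satisfies (I). Now apply Theorem \ref{thm: rigidity}.
\end{proof}

\part{Continued fractions of rational points on fractals}\label{part2}

\section{Background}
Write $x\in(0,1)$ as a continued fraction $[a_1,a_2,\ldots]$, with convergents $p_k/q_k$ and $q_0=1$. For rational $x$ we use the expansion whose last term is at least $2$. For irrational $x$ we put $\len(x)=\infty$, and we put $\len(0)=\len(1)=0$. Given a word $w$ of length $r\geq0$, let
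\[
N_w(x,Q)=\#\{0\leq k<\len(x): q_k\leq Q,\ (a_{k+1},\ldots,a_{k+r})=w\}.
\]
For the empty word we write $N(x,Q)$. If $x$ is rational and $Q$ is at least its denominator, then $N_w(x,Q)=N_w(x)$ and $N(x,Q)=\len(x)$. A ratio with denominator $0$ is counted as exceptional in all our statements.

The frequency $\mu_{\mathrm G}(w)$ is the mass which the Gauss measure $dx/((1+x)\log2)$ gives to the numbers whose expansion begins with $w$. The ergodicity of the Gauss map, together with L\'evy's theorem on the growth of $q_k$, shows that for Lebesgue almost every $x$,
\begin{equation}\label{eq: levy}
\frac{N_w(x,Q)}{2\log Q}\xrightarrow[Q\to\infty]{}c_0\,\mu_{\mathrm G}(w),\qquad\text{where }c_0=\frac{6\log2}{\pi^2}.
\end{equation}

Heilbronn \cite{Heilbronn} found that the same constant governs the average of $\len(A/q)$ over all reduced residues $A$. Much finer information is now available when the numerator is unrestricted, including central limit theorems with and without an average over $q$ \cite{BV,CLT}. The study of rational points on Cantor sets goes back to Mahler \cite{Mahler}. Most work on them concerns how many there are and how well they approximate; see \cite{BFR,FS,RSTW,CVY}. The ordering in Theorem \ref{thm: cantor} is the ordering by the intrinsic denominator $b^{|u|}(b^{|v|}-1)$ used in \cite{FS}.

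The obstacle to passing from typical points of $\CC$ to rational ones is the following. Two numbers sharing their first $L$ digits typically share only the convergents with $q_k$ up to about $b^{L/2}$. So results on typical points of $\CC$ describe at most the first half of the continued fraction of $A/b^L$. In \cite{DS,DKMS}, the second half is identified with the first half for the inverse of $-A$ modulo $q$. Inversion preserves the size of a set of numerators, but not its digit structure. We use instead that changing the leading digits of $x$, which is a large perturbation in $\R$, is a bounded perturbation in $\Q_b$ at every depth of the continued fraction.

\section{Main results -- Random prefixes}
For $x,t\in\R$, define the lattice
\[
\Lambda_t(x)=\{(e^{t/2}(p-qx),\,e^{-t/2}q):p,q\in\Z\}.
\]
Thus $\Lambda_t(x)=g_t\Lambda_0(x)$, where $g_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Our general result says that writing $L$ random digits in front of the expansion of an arbitrary number produces Gauss--Kuzmin statistics, up to any depth.

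\begin{thm}\label{thm: prefix}
Let $w$ be a word, possibly empty, and let $\vre>0$. There is $L_0=L_0(w,\vre,b,\kappa)$ with the following property. Let $A$ be a $\kappa$-random integer with $L\geq L_0$ digits, let $x_0\in[0,1]$ and $Q\geq b^L$, and put
\[
x=\frac{A+x_0}{b^L},\qquad I=\big\{t\in[0,2\log Q]:\hgt(\Lambda_{t-L\log b}(x_0))\leq b^L\big\}.
\]
Then the Lebesgue measure $|I|$ is at least $L\log b-1$, and
\[
\E\,\big|N_w(x,Q)-c_0\,\mu_{\mathrm G}(w)\,|I|\big|\leq\vre|I| .
\]
\end{thm}

The set $I$ can be a small part of $[0,2\log Q]$ if $x_0$ has very large partial quotients. This affects the number of partial quotients of $x$, but not their frequencies. Indeed, applying the theorem to $w$ and to the empty word, and using Markov's inequality, we obtain:

\begin{cor}\label{cor: frequency}
For every word $w$ and every $\vre>0$ there is a sequence $\delta_L\to0$, depending only on $w,\vre,b,\kappa$, such that for all $A,x_0,Q$ as above,
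\[
\PP\left(\left|\frac{N_w(x,Q)}{N(x,Q)}-\mu_{\mathrm G}(w)\right|>\vre\right)\leq\delta_L .
\]
\end{cor}

When $x_0=0$ and $Q=b^L$ we have $I=[0,2L\log b]$, because $\hgt(\Lambda_t(0))=e^{|t|}$. This gives:

\begin{cor}\label{cor: heilbronn}
Both conclusions of Theorem \ref{thm: heilbronn} hold uniformly for all $\kappa$-random integers $A$ with $L$ digits.
\end{cor}

Theorem \ref{thm: heilbronn} is the case where each digit is uniform on $D$, with $\kappa=1/2$.

\begin{example}
Fix $\eta\in(0,1)$. Start from any integer in $[0,b^L)$, and replace each digit independently, with probability $\eta$, by a uniformly random digit. The result $A$ is $(\eta/2)$-random. So with high probability, Euclid's algorithm on $(A,b^L)$ takes $(12\pi^{-2}\log2+o(1))\log b^L$ steps, whatever the starting integer.
\end{example}

For the middle thirds set we also have results in terms of reduced denominators. Given $w$ and $\vre$, call a rational $x$ \emph{exceptional} if $|N_w(x)/\len(x)-\mu_{\mathrm G}(w)|>\vre$.

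\begin{cor}\label{cor: denominator}
Let $L\geq1$ and $3\nmid q$. Among the points of the middle thirds set with reduced denominator $3^Lq$, the proportion of exceptional points is at most $\delta_L+\delta_L=2\delta_L$. In particular it tends to $0$ as $L\to\infty$, uniformly in $q$.
\end{cor}

A conjecture of Broderick, Fishman and Reich \cite{BFR,RSTW} asserts that for every $\eta>0$, the middle thirds set contains $O(T^{\log2/\log3+\eta})$ rationals with denominator at most $T$.

\begin{cor}\label{cor: height}
Assume this conjecture. Then among the points of the middle thirds set with reduced denominator at most $T$, the proportion of exceptional points tends to $0$ as $T\to\infty$ along a set of logarithmic density one.
\end{cor}

\section{Relation to random sublattices}
Put $\lambda=L\log b$ and $x=(A+x_0)/b^L$. The lattice $\Z^2[b^L,A]$ consists of the vectors $(b^Lp-qA,q)$ with $p,q\in\Z$. A direct computation therefore gives
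\begin{equation}\label{eq: dictionary}
b^{L/2}\Lambda_t(x)=g\Z^2[b^L,A],\qquad\text{where }g=g_{t-\lambda}\begin{bmatrix}1&-x_0\\0&1\end{bmatrix}.
\end{equation}
Here $g\Z^2=\Lambda_{t-\lambda}(x_0)$. So for each $t$, the lattice $\Lambda_t(x)$ is the endpoint of the walk of Part \ref{part1} started at $\Lambda_{t-\lambda}(x_0)$.

\begin{proof}[Proof of Theorem \ref{thm: horocycle}]
Take $x_0=0$ and $t=t_L$ in \eqref{eq: dictionary}. Then $b^L/\hgt(g\Z^2)=\min(e^t,e^{2\lambda-t})\to\infty$, so Theorem \ref{thm: main} applies. Up to homothety and a reflection, $\Lambda_t(x)$ is the lattice $\Z+\Z(x+ie^{-t})$.
\end{proof}

Next we express $N_w$ as an integral along the orbit. Reading partial quotients from best approximations, and identifying the constant by comparison with a Lebesgue typical point, are as in \cite[\S13]{SW}. We also need the integrand to have compact support.

\begin{lem}\label{lem: counting}
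For every word $w$ there is a bounded Borel function $F_w$ on $X$ such that:
\begin{itemize}
\item[(a)] $F_w$ is continuous almost everywhere, and vanishes where $\hgt>16$;
\item[(b)] $\int_0^{2\log Q}F_w(\Lambda_t(x))\,dt=N_w(x,Q)+O(1)$, uniformly in $x\in[0,1]$ and $Q\geq1$;
\item[(c)] $\int F_w\,dm_X=c_0\,\mu_{\mathrm G}(w)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda$ have covolume one. Call $v=(v_1,v_2)\in\Lambda$ \emph{minimal} if $v_2>0$ and the box $[-|v_1|,|v_1|]\times[-v_2,v_2]$ contains no points of $\Lambda$ other than $0,\pm v$. Order the minimal vectors by their second coordinates. For $w=(w_1,\ldots,w_r)$, let $F_w(\Lambda)$ be the number of strings of $r+1$ consecutive minimal vectors whose second coordinates $z_0<\cdots<z_r$ satisfy
\[
1\leq z_0<e^{1/2},\qquad\lfloor z_i/z_{i-1}\rfloor=w_i\quad(1\leq i\leq r).
\]

A minimal vector is primitive, and $|v_1|v_2\leq1$ by Minkowski's theorem. So the first vector of such a string has $1\leq\|v\|<2$, and \eqref{eq: two vectors} gives $\hgt(\Lambda)\leq16$. It follows that the number of such vectors is bounded, and hence so is $F_w$. Whether a string is counted is decided by finitely many inequalities between the coordinates of lattice vectors in a bounded region. None of these is an equality if $\Lambda$ has no nonzero vector on the axes, and no vector with second coordinate $1$ or $e^{1/2}$. Thus $F_w$ is locally constant off a null set, which proves (a).

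By the classical description of best approximations \cite[Theorems 16 and 17]{Khinchin}, the minimal vectors of $\Lambda_0(x)$ with second coordinate greater than $1$ are the vectors $(p_k-q_kx,q_k)$ with $q_k>1$. For these $k$ we have $a_{k+1}=\lfloor q_{k+1}/q_k\rfloor$ whenever $k<\len(x)$. The flow $g_t$ preserves minimality, and $1\leq e^{-t/2}q_k<e^{1/2}$ exactly when $t\in(2\log q_k-1,\,2\log q_k]$. So each occurrence of $w$ starting after an index $k$ with $1<q_k\leq Q$ contributes $1$ to the integral. The remaining discrepancy comes from the indices with $q_k=1$, with $Q<q_k<e^{1/2}Q$, or with $k=\len(x)$. There are $O(1)$ of these, which proves (b).

Finally, by the ergodicity of $g_t$, the orbit $(\Lambda_t(x))_{t\geq0}$ is equidistributed for Lebesgue almost every $x$. So (c) follows from (a), (b) and \eqref{eq: levy}.
\end{proof}

Theorem \ref{thm: main} describes $\Lambda_t(x)$ when the starting point of the walk has height well below $b^L$, and \eqref{eq: far} does so when its height is well above $b^L$. The remaining times are rare.

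\begin{lem}\label{lem: transition}
Let $\rho>0$ and $\lambda>\rho+2$. With the notation of Theorem \ref{thm: prefix}, put
\[
h(t)=\log\hgt(\Lambda_{t-\lambda}(x_0)),\qquad J=\{t\in[0,2\log Q]:|h(t)-\lambda|<\rho\}.
\]
Then $|I|\geq\lambda-1$ and $|J|\leq4\rho|I|/(\lambda-\rho-1)$.
\end{lem}

\begin{proof}
The set $J$ is contained in the open set $\{t\in\R:h(t)>\log2\}$. On a component of this set the shortest vector is unique up to sign, by \eqref{eq: two vectors}. So it is the image of a single vector of $\Lambda_0(x_0)$. On that component, $h$ is therefore either an affine function of slope $\pm1$, or the minimum of two affine functions of slopes $1$ and $-1$. Hence each component meets $J$ in measure at most $4\rho$.

The vector $(1,0)$ shows that $h(t)=\lambda-t$ on $(-\infty,\lambda-\log2)$. This interval is one of the components, and it meets $I$ in measure $\lambda-\log2$. Every other component lies to its right. If such a component meets $J$, then $h$ first rises on it from $\log2$ to $\lambda-\rho$. This takes time $\lambda-\rho-\log2$, all of it in $I$. So every component which meets $J$ meets $I$ in measure at least $\lambda-\rho-1$.
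\end{proof}

\section{Gauss--Kuzmin statistics}

\begin{proof}[Proof of Theorem \ref{thm: prefix}]
Put $\bar F=c_0\,\mu_{\mathrm G}(w)$, and for $T\geq1$ let
\[
F^T(\Lambda)=\frac1T\int_0^TF_w(g_s\Lambda)\,ds .
\]
This function is bounded, and it vanishes where $\hgt>16e^T$. By Fubini's theorem and dominated convergence, it is continuous almost everywhere. By the ergodic theorem we can fix $T$ so that $\varphi=|F^T-\bar F|$ has integral less than $\vre/3$. Theorem \ref{thm: main} and \eqref{eq: dictionary} give $\rho\geq T+3$, depending only on $w,\vre,b,\kappa$, such that
\[
\E\,|F^T(\Lambda_t(x))-\bar F|\leq2\vre/3\qquad\text{if }h(t)\leq\lambda-\rho .
\]
On the other hand, \eqref{eq: far} shows that for every value of $A$,
\[
F^T(\Lambda_t(x))=0\qquad\text{if }h(t)\geq\lambda+\rho .
\]
By Lemma \ref{lem: counting}(b),
\[
N_w(x,Q)=\int_0^{2\log Q}F^T(\Lambda_t(x))\,dt+O(T).
\]
Split the range of integration into $I\smallsetminus J$, the set $J$, and the rest. We obtain
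\[
\E\,\big|N_w(x,Q)-\bar F|I|\big|\leq\tfrac23\vre|I|+O(|J|+T).
\]
By Lemma \ref{lem: transition}, the last term is at most $\vre|I|/3$ once $L$ is large in terms of $\rho$, $T$ and $\vre$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cantor}]
Fix $L$ and a nonempty word $v$ over $D$. Apply Corollary \ref{cor: frequency} with $x_0=0.vvv\ldots$, with digits uniform on $D$, and with $Q=b^{L+|v|}$. It shows that $0.uvvv\ldots$ is exceptional for at most $\delta_L|D|^L$ words $u$ of length $L$, where we put $\delta_0=1$. So the number of exceptional points of $\RR_n$ is at most
\[
\sum_{L=0}^{n-1}\delta_L|D|^L\sum_{i=1}^{n-L}|D|^i\leq2|D|^n\sum_{L=0}^{n-1}\delta_L=o(n|D|^n).
\]

To bound $|\RR_n|$ from below, consider the pairs of nonempty words $u,v$ with $|u|+|v|=n$, such that $v$ is not a proper power and the last letters of $u$ and $v$ differ. Such a pair is the minimal preperiod and period of $uvvv\ldots$, so distinct pairs give distinct sequences. At least half of the words of any given length are not proper powers. Hence there are at least $(n-1)|D|^n/4$ such pairs. A number has at most two expansions, and so $|\RR_n|\geq(n-1)|D|^n/8$.
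\end{proof}

In the last two proofs, $\CC$ is the middle thirds set.

\begin{proof}[Proof of Corollary \ref{cor: denominator}]
Each $x\in\CC$ is uniquely of the form $(A+x_0)/3^L$ with $A\in\NN_L$ and $x_0\in\CC$. It has reduced denominator $3^Lq$ exactly when $x_0$ has reduced denominator $q$ and $A+x_0$ is a $3$-adic unit. Such an $x_0$ is purely periodic, and $-x_0$ is congruent modulo $3$ to the last digit of its period. So the condition on $A$ holds for exactly half of $\NN_L$. For each $x_0$, Corollary \ref{cor: frequency} shows that at most $\delta_L|\NN_L|$ values of $A$ give an exceptional point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: height}]
Among the points of $\CC$ with reduced denominator at most $T$, let $P_0(T)$ count those whose denominator is prime to $3$, and let $P(T)$ count the others. By the previous proof, for $L\geq1$ the number whose denominator is exactly divisible by $3^L$ is $2^{L-1}P_0(T/3^L)$. Hence $P(3T)=2P(T)+P_0(T)$.

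Put $r(T)=P_0(T)/P(T)$ for $T\geq3$. Then
\[
0\leq\int_3^T\log\Big(1+\frac{r(\tau)}2\Big)\frac{d\tau}\tau=\int_T^{3T}\log P(\tau)\,\frac{d\tau}\tau-\log2\,\log T+O(1).
\]
The conjecture implies that this is $o(\log T)$. So $r(T)\to0$ along a set of logarithmic density one.

Since $P(T)\geq2^LP(T/3^L)$, the proportion of points whose denominator is exactly divisible by $3^L$ is at most $r(T/3^L)$. By Corollary \ref{cor: denominator}, for any fixed $L_1\geq1$ and large $T$, the proportion of exceptional points is at most
\[
\sum_{L<L_1}r(T/3^L)+2\sup_{L\geq L_1}\delta_L .
\]
The first term tends to $0$ along a set of logarithmic density one, and the second tends to $0$ as $L_1\to\infty$. A diagonal argument completes the proof.
\end{proof}

\end{document}
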